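\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\Gb}{\boldsymbol{G}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\PSU}{\mathbf{PSU}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\GU}{\mathbf{GU}}
\newcommand{\toba}{\mathfrak B}
\newcommand{\Oc}{\mathcal O}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\af}{\mathfrak a}
\newcommand{\bq}{\mathbf q}
\newcommand{\Uf}{\mathsf U}
\newcommand{\cox}{\mathsf h}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\leads}{\rightsquigarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
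\newtheorem{prop}[lema]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\setlist[enumerate]{leftmargin=*,label=\rm(\alph*)}

\begin{document}

\title[Growth of Nichols algebras over unipotent classes]
{Exponential growth of Nichols algebras over unipotent classes in Chevalley and Steinberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gb$ be a finite simple Chevalley or Steinberg group that is not isomorphic to any $\PSL_2(q)$. We prove that every complex Nichols algebra over a non-trivial unipotent class of $\Gb$ has exponential growth. No class and no cocycle is excluded. The main tool is a criterion valid in any characteristic: a vertex of valency eight in the Dynkin diagram forces exponential growth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result and the context}
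A conjugacy class $\Oc$ of a finite group \emph{collapses} if the complex Nichols algebra $\toba(\Oc,\bq)$ is infinite-dimensional for all finite faithful $2$-cocycles $\bq$ \cite{AFGV}. Such a class cannot contribute to a finite-dimensional pointed Hopf algebra.

Andruskiewitsch, Carnovale and Garc\'ia \cite{ACG-IV} established the collapse of the non-trivial unipotent classes in the simple Chevalley and Steinberg groups other than $\PSL_n(q)$ and $\PSp_{2n}(q)$. They left open the transvections of $\PSU_n(q)$ for even $q$. They had studied the linear and symplectic groups in \cite{ACG-I,ACG-II,ACG-III}, where the symplectic transvections escape their criteria of types C, D and F for infinitely many $q$. The closest later work is the following.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\diamond$}
\item The cocycles that come from Yetter--Drinfeld modules over the simple group itself are treated in \cite{ACG-V}.
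\item The finite-dimensional Nichols algebras of simple modules of prime dimension, and of simple modules over solvable groups, are determined in \cite{HMV,AHV}. Andruskiewitsch and Carnovale \cite{AC} derive from this a new criterion for collapse. They show that a simple Chevalley group, unless it is isomorphic to $\PSL_2(q)$ with $q\equiv3\bmod4$, carries no finite-dimensional pointed Hopf algebra besides its group algebra.
\item The transpositions of $\mathbb S_6$ collapse \cite{FK}.
\end{itemize}
These results also reach subracks of the classes of transvections. However, they rest on classifications of finite-dimensional Nichols algebras, and they conclude only that the dimension is infinite. That racks of type C give infinite Gelfand--Kirillov dimension is posed as a conjecture in \cite{A}. Here we bound the growth from below.

We say that $\Oc$ \emph{collapses exponentially} if for every complex $2$-cocycle $\bq$, of any degree and not necessarily finite, there is $\kappa>1$ such that
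\[
\dim\toba^n(\Oc,\bq)\ge\kappa^n\qquad\text{for all }n\ge0.
\]

\begin{maintheorem}
Let $\Gb$ be a finite simple Chevalley or Steinberg group that is not isomorphic to any $\PSL_2(q)$. Then every non-trivial unipotent class of $\Gb$ collapses exponentially.
\end{maintheorem}

Thus the Main Theorem of \cite{ACG-IV} holds without its exception, for the linear and symplectic groups as well, and with exponential growth in place of infinite dimension. The smallest groups are included. In the simply-laced case we also give an explicit value of $\kappa$ (Proposition \ref{prop:rate}). For instance, $\kappa=q^{27}/150$ works for all these classes of $E_8(q)$, $q\ge4$.

\subsection{The scheme of the proof and organization of the paper}
Section \ref{sec:prel} fixes the notation. In Section \ref{sec:crit} we prove that a simple Yetter--Drinfeld module with non-trivial double braiding against eight others forces exponential growth (Proposition \ref{prop:valency}). For this we pass repeatedly to Hopf subquotients attached to a weight function. In the diagonal case such subquotients were used in \cite{AAH}.

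A conjugacy class gives only one simple module. To obtain more, we reduce modulo a prime $\ell$ and filter by the augmentation ideal of a normal $\ell$-subgroup. This idea is due to Heckenberger, Meir and Vendramin \cite{HMV} and was developed in \cite{AHV}.

In Section \ref{sec:levi} we apply it to the unipotent radical of a small parabolic subgroup. As in \cite{ACG-IV}, this is a reduction to Levi subgroups. Here the radical supplies the extra modules, so almost all classes are settled at once and no list of representatives is needed. The classes that are left are treated in Sections \ref{sec:chev} and \ref{sec:stein}. For the transvections of $\PSp_4(3)$ and $\PSU_3(3)$ we use the semisimplification functor of \cite{FK}. The Main Theorem is the union of Propositions \ref{prop:chev} and \ref{prop:stein}. The proof uses no classification of Nichols algebras and no computer calculation.

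\subsection{Applications and perspectives}
The Nichols algebras in the Main Theorem have infinite Gelfand--Kirillov dimension, and they are not Noetherian by \cite{SZ}. Hence, if a complex pointed Hopf algebra with group $\Gb$ has finite Gelfand--Kirillov dimension, the support of its infinitesimal braiding contains no non-trivial unipotent element.

One would like every non-trivial class of every non-abelian finite simple group to collapse exponentially. We do not prove this. In particular we leave open the unipotent classes of the Suzuki--Ree groups and of $\PSL_2(q)$. For the latter group, the case of an odd square $q\ge25$ follows from Lemma \ref{lem:small}(e), applied to the subgroup $\PSL_2(\sqrt q)$.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
Let $\kk$ be an algebraically closed field and $\Gamma$ a finite group. A \emph{module} is a finite-dimensional Yetter--Drinfeld module $V=\bigoplus_gV_g$ over $\kk\Gamma$, and a \emph{factor} is a composition factor. The braiding is $c(v\ot w)=gw\ot v$ for $v\in V_g$. We write $c^2$ for the double braiding and $c_i$ for $c$ acting in positions $i,i+1$.

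Two modules are \emph{linked} if $c^2\ne1$ on their tensor product. This is the case when their supports do not commute. The modules not linked with a given one are closed under subquotients, duals and tensor products.

A module $V$ is \emph{exponential} if $\lim(\dim\toba^n(V))^{1/n}>1$. By submultiplicativity the limit exists and equals the infimum. The property is unchanged if the summands of $V$ are given other positive degrees.

Let $\pi:\Gamma\to H$ be an epimorphism. It is a \emph{cover} if its kernel is central. A simple module \emph{lies over} $x\in H$, or over the class of $x$, if $x$ is in the image of its support. The \emph{restriction} of $V$ to $K\le H$ is the module $\bigoplus_{\pi(g)\in K}V_g$ for the group $\pi^{-1}(K)$. If it is exponential, so is $V$.

\begin{lema}\label{lem:prim}
Let $R$ be a connected graded Hopf algebra in the Yetter--Drinfeld category, with finite-dimensional components. Let $P$ be a finite-dimensional graded submodule of primitive elements, and let $P'$ be the direct sum of some of its graded factors. Then $\dim R_n\ge\dim\toba(P')_n$ for all $n$. The same holds for multigradings.
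\end{lema}
\begin{proof}
This is standard. Filter the subalgebra generated by $P$ by length. The associated graded Hopf algebra maps onto $\toba(P)$. A composition series of $P$ gives a Hopf filtration of $\toba(P)$, and $\gr\toba(P)$ has $\toba(\gr P)\supseteq\toba(P')$ as a subquotient.
\end{proof}

\subsection{From racks to modules}
\begin{lema}\label{lem:red}
Let $X$ be a conjugacy class that generates a finite group $H$, let $\bq$ be a complex $2$-cocycle on $X$, and let $\ell$ be a prime. There are a cover $\Gamma\to H$ and a simple module $V$ over $\overline{\F}_\ell$, whose support is mapped bijectively onto $X$, such that $\dim\toba^n(V)\le\dim\toba^n(X,\bq)$ for all $n$.
\end{lema}
\begin{proof}
The braided vector space of $(X,\bq)$ is $M=\bigoplus_{x\in X}M_x$, with $c(v\ot w)=g_xw\ot v$ for $v\in M_x$ and $g_xg_yg_x^{-1}=g_{xyx^{-1}}$. The pairs $(x,g_x)$ generate a subgroup $\Gamma\le H\times\GL(M)$. It is a central extension of $H$, so $[\Gamma,\Gamma]$ is finite. We may replace $M$ by a simple Yetter--Drinfeld submodule. Then, if $o$ is the order of $x$, the operator $g_x^o$ is a scalar $\lambda^o$ independent of $x$, and the operators $\lambda^{-1}g_x$ generate a finite group.

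Suppose that $\lambda$ is not a root of unity. Then $1-\beta$ is invertible on $M^{\ot n}$ for each non-trivial positive braid $\beta$. The quantum symmetrizer is a product of the elements $1+c_j+c_jc_{j-1}+\dots+c_j\cdots c_1$, and such an element is a left divisor of $\prod_{i=1}^{j}(1-c_j^2c_{j-1}\cdots c_i)$ \cite{DKKT}. So $\toba(M)=T(M)$, and we may replace $c$ by $\lambda^{-1}c$.

Thus we may assume that $\Gamma$ is finite. Now $M$ is defined over a number field and has a graded $\Gamma$-stable lattice at a prime above $\ell$. Reduction does not increase the rank of the symmetrizer. Take for $V$ a factor of the reduction.
\end{proof}

Choosing such a $V$ will be called \emph{reducing modulo $\ell$}. To prove that $X$ collapses exponentially, it suffices to show for one $\ell$ that every such $V$ is exponential. Exponential collapse clearly passes from a subrack to the whole rack.

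\subsection{Brackets}
For $u\in V_g$ and $y\in\toba(V)$ put $[u,y]=(\ad u)y=uy-(gy)u$. We abbreviate $[u_1,[u_2,\dots,[u_n,w]\dots]]$ by $[u_1,\dots,u_n,w]$, and we use the same notation for submodules. Suppose that $\Delta(y)=y\ot1+\sum y'\ot y''$, with $y''$ of degree $g''\in\Gamma$. Multiplying out gives
\begin{multline}\label{eq:delta}
\Delta[u,y]=[u,y]\ot1\\
+\sum\bigl(uy'\ot y''+gy'\ot[u,y'']-(gy')(gg''g^{-1}u)\ot gy''\bigr).
\end{multline}

\begin{lema}\label{lem:br}
Let $V=U\oplus W\oplus Y$.
\begin{enumerate}
\item The component of $\Delta[u,w]$ in $U\ot W$ is $(1-c^2)(u\ot w)$. The component of the iterated coproduct of $[u,u',w]$ in $U\ot U\ot W$ is
\[
(1+c_1)(1-c_2^2c_1)(1-c_2^2)(u\ot u'\ot w).
\]
\item Let $W$ be simple and linked with $U$, and let $Y_1,\dots,Y_n$ be submodules of $Y$ with $[Y_1,\dots,Y_n,W]\ne0$. Then $[Y_1,\dots,Y_n,U,W]\neq0$.
\item Let $U\subseteq V_1$ and $w\in W_g$. The component of $\Delta[a_1,\dots,a_j,w]$ in $\toba(U)\ot W$, where $a_i\in U$, is $(a_1-ga_1)\cdots(a_j-ga_j)\ot w$.
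\item Let $W\subseteq V_1$, $a\in W$ and $0\ne v_i\in U_{s_i}$, with $s_1a\ne a$. Suppose that, for $i\ge2$, the element $s_i$ is not in $\langle s_1,\dots,s_{i-1}\rangle$ and does not commute with $s_{i-1}\cdots s_1$. Then $[v_n,\dots,v_1,a]\ne0$.
\end{enumerate}
\end{lema}
\begin{proof}
Parts (a) and (c) are read off from \eqref{eq:delta}.

(b) Choose homogeneous $y_i\in Y_i$ such that the map $\phi(w)=[y_1,\dots,y_n,w]$ is non-zero, and let $g$ be the product of their degrees. By \eqref{eq:delta}, the component of $\Delta[y_1,\dots,y_n,u,w]$ in $U\ot\toba(V)$ is $(g\ot\phi)(1-c^2)(u\ot w)$. The right legs of $\im(1-c^2)$ span a non-zero submodule of $W$, hence all of $W$. So this component is not always zero.

(c) needs no more comment, and for (d) the case $n=1$ follows from (a). Let $n\ge2$ and $y=[v_{n-1},\dots,v_1,a]\ne0$. The left factors $y'\in U$ of $\Delta(y)$ have degrees in $\langle s_1,\dots,s_{n-1}\rangle$. So by \eqref{eq:delta} and the hypotheses, the component of $\Delta[v_n,y]$ in $U_{s_n}\ot\toba(V)$ is $v_n\ot y$.
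\end{proof}

\section{Criteria for exponential growth}\label{sec:crit}

\subsection{Stable elements}
Write $V$ as a direct sum of submodules and give each one an integer \emph{weight}. Then $B=\toba(V)$ is graded by weight, $B=\bigoplus_iB_{(i)}$. An element $x\in B_{(0)}$ of positive degree is \emph{stable} if
\[
\Delta(x)-x\ot1-1\ot x\in B\ot B_{(>0)}.
\]
Elements of $V$ of weight $0$ are stable. By \eqref{eq:delta}, so is every bracket $[u_1,\dots,u_n,w]$ of weight $0$ in which all the $u_i$ have negative weight.

We write $V\leads P'$ if $P'$ is the direct sum of some graded factors of a finite-dimensional graded submodule of stable elements. For example, the weights $0,-1,n$ give
\[
Z\oplus U\oplus W\leads Z\oplus(\ad U)^nW.
\]

\begin{lema}\label{lem:stable}
If $V\leads P'$, then $\dim\toba(V)_n\ge\dim\toba(P')_n$ for all $n$, also for multigradings. In particular $V$ is exponential if $P'$ is.
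\end{lema}
\begin{proof}
Let $R=\{x\in B_{(0)}:\Delta(x)\in B\ot B_{(\ge0)}\}$. This is a graded subalgebra and a Yetter--Drinfeld submodule. For $x\in R$ let $\Delta_0(x)$ be the component of $\Delta(x)$ in $B_{(0)}\ot B_{(0)}$. The map $\Delta_0$ is multiplicative, since a sum of non-negative weights vanishes only if both do.

For $i<0$, the iterated coproduct of $x$ has no component of weights $(-i,i,0)$ or $(0,-i,i)$. Hence $\Delta_0(R)\subseteq R\ot R$. Both iterates of $\Delta_0$ give the component of weights $(0,0,0)$. So $(R,\Delta_0)$ is a connected graded Hopf algebra in which the stable elements are primitive. Apply Lemma \ref{lem:prim}.
\end{proof}

\subsection{The valency criterion}
\begin{prop}\label{prop:valency}
Let $W,U_1,\dots,U_n$ be simple modules, with every $U_i$ linked with $W$. Then $V=W\oplus U_1\oplus\dots\oplus U_n$ is exponential if $n\ge8$. It is also exponential if $n\ge6$ and $U_n$ is linked with none of $U_1,\dots,U_{n-1}$.
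\end{prop}
\begin{proof}
\emph{Step 1: the valency can be increased.} Put $Z=U_n$. For $J=\{i_1>\dots>i_s\}$ with $i_1<n$, put $W_J=[U_{i_1},\dots,U_{i_s},W]$. These modules are non-zero by Lemma \ref{lem:br}(b), and they have distinct multidegrees. For each $s$ we have $V\leads Z\oplus\bigoplus_{|J|=s}\gr W_J$.

Suppose that $Z$ is linked with no $U_i$, $i<n$. If $A$ is a simple quotient of $W_J$, then $W$ embeds in $(U_{i_1}\ot\dots\ot U_{i_s})^*\ot A$. So $A$ is linked with $Z$. For $s=3$ this gives $\binom{n-1}3$ simple modules linked with $Z$.

Otherwise we may suppose that $Z$ is linked with $U_{n-1}$. Let $J\subseteq\{1,\dots,n-2\}$ and $J'=J\cup\{n-1\}$. Since $U_{n-1}\ot W_J$ maps onto $W_{J'}$, there are factors $A$ of $W_J$ and $A'$ of $W_{J'}$ with a non-zero morphism $U_{n-1}\ot A\to A'$. Then $U_{n-1}$ embeds in $A'\ot A^*$, so $A$ or $A'$ is linked with $Z$. Let $J$ run over the sets of size $3$. For $s=3$ or for $s=4$ we obtain at least $\frac12\binom{n-2}3$ simple modules linked with $Z$.

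Under our hypotheses the new valency exceeds $n$ and is at least $10$, so the step can be repeated indefinitely. There are only finitely many simple modules up to isomorphism. We may therefore assume that $V=A^{\oplus64}\oplus A'$, with $A$ and $A'$ simple and linked.

\emph{Step 2: doubling.} Consider $A^{\oplus4a}\oplus A'^{\oplus b}$, with $A$ in degree $e$ and $A'$ in degree $f$. Take three copies $Z,U_1,U_2$ of $A$ and a copy $W$ of $A'$. By the argument of Step 1, one of $[U_1,W]$ and $[U_2,U_1,W]$ has a factor $A''$ linked with $A$. Give weight $0$ to $2a$ copies of $A$. Let $U_1$ run over $a$ of the other copies, $U_2$ over the remaining $a$, and $W$ over the $b$ copies of $A'$. We obtain
\[
A^{\oplus4a}\oplus A'^{\oplus b}\leads A''^{\oplus a^sb}\oplus A^{\oplus2a},\qquad \deg A''=se+f,
\]
for some $s\in\{1,2\}$. Now repeat with $(A'',A)$ in place of $(A,A')$. The multiplicities remain powers of $2$, and the inequalities
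\[
4a\ge2^{e+3},\qquad b\ge2^{f+2}
\]
are preserved, because they imply $a^sb\ge2^{se+f+3}$ and $2a\ge2^{e+2}$.

One move takes the multiplicities $(64,1)$ to at least $(16,32)$. At that point regrade so that $e=f=1$; then the inequalities hold. From there on $e$ increases strictly. By Lemma \ref{lem:stable}, the component of degree $e$ has dimension greater than $2^e$ for infinitely many $e$.
\end{proof}

\subsection{Some small configurations}
Fix an epimorphism $\pi:\Gamma\to H$. For $x,y\in H$, let $\nu(x,y)$ be the size of the orbit of $x$ under conjugation by $\langle xy\rangle$. It exceeds $1$ exactly when $xy\neq yx$.

\begin{lema}\label{lem:prod}
Let $U$ and $W$ be simple modules over $x$ and $y$. Then $[U,W]$ has at least $\nu(x,y)-1$ factors over $xy$.
\end{lema}
\begin{proof}
Choose lifts $\tilde x\in\supp U$ and $\tilde y\in\supp W$, and put $g=\tilde x\tilde y$. The map $c^2$ permutes the summands $U_a\ot W_b$ with $ab=g$, through conjugation by $g$. So its minimal polynomial on $(U\ot W)_g$ has degree at least $\nu(x,y)$, and on $\im(1-c^2)_g$ at least $\nu(x,y)-1$.

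Now $c^2$ is an endomorphism of the part of $\im(1-c^2)$ supported on the class of $g$. The degree of the minimal polynomial of an endomorphism is at most the length of the module. Finally, $[U,W]$ maps onto $\im(1-c^2)$ by Lemma \ref{lem:br}(a).
\end{proof}

\begin{lema}\label{lem:small}
A module $V$ is exponential in each of the following cases.
\begin{enumerate}
\item $H=\mathbb S_3$, and $V$ has five factors over the transpositions.
\item $H=\mathbb A_4$, and $V$ has three factors over one class of elements of order $3$.
\item $H$ has odd prime exponent $p$ and nilpotency class $2$. For some non-commuting $x,y$, the module $V$ has a factor over an element of each of the four cosets $x^{\pm1}Z(H)$, $y^{\pm1}Z(H)$.
\item $H$ is non-abelian simple, and $V$ has five factors over non-trivial classes.
\item $H=\PSL_2(q)$ with $q\ge4$, and $V$ has two factors over non-trivial classes $C,D$. Moreover, either $C$ is unipotent, or $q$ is odd and $C,D$ do not both consist of involutions.
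\end{enumerate}
\end{lema}
\begin{proof}
We use the move $Z\oplus U\oplus W\leads Z\oplus[U,W]$ and Lemma \ref{lem:prod} until Proposition \ref{prop:valency} applies.

(a) Put one factor in $Z$, two in $U$ and two in $W$. As $\nu=3$, we get eight factors over the $3$-cycles, all linked with $Z$.

(b) Here $\nu=3$, and $n$ factors over one class give $2\lfloor n^2/4\rfloor$ factors over the other. So we reach $4$, $8$ and then $32$ pairwise linked factors.

(c) Here $\nu=p$. From $n$ factors over each of the four cosets we get $(p-1)n^2$ factors over each of the cosets $(xy)^{\pm1}Z(H)$ and $(xy^{-1})^{\pm1}Z(H)$. Since $xy$ and $xy^{-1}$ do not commute, we can repeat. Two steps suffice.

(d) Any two non-trivial classes contain non-commuting elements. So $n$ factors give $\lfloor n^2/4\rfloor$, and we reach $6$ and then $9$ pairwise linked factors.

(e) We compute in $\SL_2(q)$. Suppose first that $q$ is odd and that $C,D$ are semisimple. Choose their traces $\alpha,\beta$, which are defined up to sign, so that $\alpha\ne\beta$. Let $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $y$ have trace $\beta$ and lower left entry $\beta-\alpha$. Then $x=gy^{-1}$ has trace $\alpha$, and $\nu(x,y)$ is the characteristic $p$ of $\F_q$. We get $p-1\ge2$ factors over a unipotent class.

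So let $C$ be unipotent, and take $x=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\in C$. Let $y\in D$ have lower left entry $b\ne0$, so that $xy$ has trace $\operatorname{tr}y+ab$. The centralizer in $H$ of a non-trivial unipotent element is the Sylow $p$-subgroup containing it, and $xy$ is not triangular. Hence $\nu(x,y)$ is the order of $xy$ in $H$. This order is at least $3$ if the trace is non-zero, and at least $4$ if the trace is not $0,\pm1$. So if two of the traces are non-zero and not opposite, we get five factors and (d) applies.

The entry $b$ runs over $\F_q^\times$ if $q$ is even or $D$ is semisimple, and over a coset of the squares otherwise. Two suitable traces therefore exist, except possibly when $D$ is unipotent and $q\in\{5,7\}$. For $q=7$ the traces are $\{3,4,6\}$ or $\{5,0,1\}$, and for $q=5$ they are $\{3,1\}$ or $\{4,0\}$. Only the last set fails. It yields one factor over the involutions and two over the elements of order $3$. By the first paragraph these give eight factors, and (d) applies.
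\end{proof}

\begin{lema}\label{lem:scalar}
Let $V=V_g$, where $g$ acts by a scalar $\mu$ with $\mu^2\ne1$. Then $V$ is exponential if $\dim V\ge6$, or if $\dim V\ge3$ and $\operatorname{char}\kk=3$.
\end{lema}
\begin{proof}
We work over $\langle g\rangle$, so that every subspace is a submodule. By Lemma \ref{lem:br}(a), $[U,W]$ has dimension $\dim U\dim W$. If $\mu^6\ne1$, then $[U,U,W]$ has dimension $(\dim U)^2\dim W$. These two modules are again of the form in the statement, with scalars $\mu^4$ and $\mu^9$.

Let $\dim V\ge6$. If $\mu^6\neq1$, take $Z,U,W$ of dimensions $1,2,2$. Then $[U,U,W]$ is a sum of eight lines linked with $Z$. If $\mu^6=1$, take $U,W$ of dimension $3$. Then $[U,W]$ is a sum of nine lines, pairwise linked because $\mu^8\ne1$.

In characteristic $3$ we have $\mu^{2\cdot3^i}\ne1$ for all $i$. Taking $[U,U,W]$ twice with $\dim W=1$, we pass from dimension $3$ to $4$ and then to $9$.
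\end{proof}

Let now $\Gamma$ be a cover of $\mathbb A_4$ or of $\SL_2(3)$, and let $T$ be a class of elements of order $3$ in that group. A module $U$ with all its factors over $T$ is \emph{non-singular} if $1+c$ is invertible on the sum of the spaces $U_x\ot U_y$ with $x\neq y$ in $T$. This property passes to subquotients.

\begin{lema}\label{lem:T}
Let $U$ be simple and non-singular over $T$. Then $U\oplus W$ is exponential in each of the following cases.
\begin{enumerate}
\item $W$ is simple over $T^{-1}$.
\item $\operatorname{char}\kk=3$, $\Gamma$ covers $\SL_2(3)$, and $W=W_1$ is the natural representation.
\end{enumerate}
\end{lema}
\begin{proof}
An element of $\Gamma$ that has order $3$ in $\mathbb A_4$ has an abelian centralizer of index $4$. So the simple modules over such elements have dimension $4$. All factors of $[U,U,W]$ lie over a single class of elements of order $3$ in $\mathbb A_4$. By Lemma \ref{lem:small}(b) it suffices to prove that $\dim[U,U,W]\ge12$.

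Put $\Theta=(1-c_2^2c_1)(1-c_2^2)$. By Lemma \ref{lem:br}(a) and non-singularity, it suffices to find a subspace of dimension $12$ that $\Theta$ maps injectively into $\bigoplus_{x\ne y}U_x\ot U_y\ot W$.

(a) Let $E_1,E_2,E_3$ be the sums of the lines $U_x\ot U_y\ot W_{z^{-1}}$, $x\ne y$, with $z=x$, $z=y$ and $z=xyx^{-1}$ respectively. Each has dimension $12$. We have $c_1E_1=E_2$, $c_1E_3=E_1$ and $c_2^2E_2=E_2$.

Also $c_2^2E_1=E_3$. Indeed, from $xyx=yxy$ and $x^3=y^3=1$ one finds that $c_2^2$ sends $(x,y,z=x)$ to $(x,y',z')$, with $y'=xyx^{-1}$ and $z'=yxy^{-1}=xy'x^{-1}$. So for $\xi\in E_1$ the vector $\Theta\xi$ lies in $E_1\oplus E_2\oplus E_3$, and its component in $E_1$ is $\xi$.

(b) The lines $l_x=(1-x)W$, $x\in T$, are distinct, and $xl_y=l_{xyx^{-1}}$. Let $x\neq y$, $0\neq e\in U_x\ot U_y$ and $0\ne b=(1-y)a$. Then
\[
\Theta(e\ot a)=e\ot b-c(e)\ot xb,\qquad c(e)\in U\ot U_x,\quad xb\notin l_x.
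\]
So the twelve vectors $\Theta(e\ot a)$, one for each pair $(x,y)$, are independent modulo $\bigoplus_zU\ot U_z\ot l_z$.
\end{proof}

\subsection{Normal $\ell$-subgroups}\label{subsec:normal}
Let $\operatorname{char}\kk=\ell$, let $\pi:\Gamma\to H$ be a cover, and let $Q$ be a normal $\ell$-subgroup of $H$. The group $\pi^{-1}(Q)$ is nilpotent. Let $\widetilde Q$ be its Sylow $\ell$-subgroup and $\mathcal I$ the augmentation ideal of $\kk\widetilde Q$. Then $\overline\Gamma=\Gamma/\widetilde Q$ is a cover of $\overline H=H/Q$.

For a module $V$, the quotient $\overline V=V/\mathcal IV$ is a module for $\overline\Gamma$. Its support is the image of $\supp V$, because $\mathcal I$ is nilpotent. Let $\af$ be the direct sum of the composition factors of the representations $\kk\ot_{\F_\ell}M$ of $\overline H$, where $M$ runs over the $H$-chief factors of $Q$. We regard $\af$ as a module for $\overline\Gamma$ supported at $1$. For $x\in H$ with image $\overline x\in\overline H$, put
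\[
r(x)=\rk(\overline x-1\mid\af).
\]

\begin{lema}\label{lem:deg}
The part of $\toba(\af\oplus\overline V)$ of degree $n$ in $\overline V$ has dimension at most $|\widetilde Q|\dim\toba^n(V)$. In particular $V$ is exponential if $\af\oplus\overline V$ is.
\end{lema}
\begin{proof}
Filter $\toba(V)\#\kk\Gamma$ by the powers of the Hopf ideal generated by $\mathcal I$. The associated graded Hopf algebra is bigraded, by the original degree $n$ and the filtration degree $i$, and its component of bidegree $(0,0)$ is $\kk\overline\Gamma$. So it equals $R\#\kk\overline\Gamma$, with $R$ connected and $\sum_i\dim R_{n,i}\le|\widetilde Q|\dim\toba^n(V)$. The component $R_{1,0}=\overline V$ is primitive.

Let $D_i=\{g\in\widetilde Q:g-1\in\mathcal I^i\}$. The map $g\mapsto g-1$ embeds $\kk\ot_{\F_\ell}D_i/D_{i+1}$ equivariantly in $\mathcal I^i/\mathcal I^{i+1}\subseteq R_{0,i}$. The image is primitive, because
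\[
\Delta(g-1)=(g-1)\ot1+1\ot(g-1)+(g-1)\ot(g-1).
\]
By the Jordan--H\"older theorem, the factors of these images include those of $\af$. Apply Lemma \ref{lem:prim}.
\end{proof}

Define integers $t_j(r)$ by $\sum_jt_j(r)X^j=(1+X+\dots+X^{\ell-1})^r$. These are the graded dimensions of the Nichols algebra of an $r$-dimensional space with the usual flip.

\begin{lema}\label{lem:mult}
Let $Y$ be a simple module for $\overline\Gamma$ over $\overline x$, and assume that $C_{\overline H}(\overline x)$ is abelian. Then $(\ad\af)^jY$ has at least $t_j(r(x))$ factors over $\overline x$.
\end{lema}
\begin{proof}
Let $g\in\supp Y$ lift $\overline x$. By Lemma \ref{lem:br}(c), the component of degree $g$ maps onto $\toba^j((1-g)\af)\ot Y_g$, equivariantly for the centralizer of $g$. This centralizer acts on $\af$ through an abelian group, so it stabilizes a complete flag in $\toba^j((1-g)\af)$.
\end{proof}

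\begin{prop}\label{prop:local}
Let $V$ have a factor over $x\in H$, and put $r=r(x)$. Then $V$ is exponential in each of the following cases.
\begin{enumerate}
\item $\ell=2$, $\overline H\simeq\SL_2(2)$, $\overline x$ has order $2$, and $r\ge4$.
\item $\ell=3$, $\overline H\simeq\SL_2(3)$, $\overline x$ has order $3$ or $6$, and $r\ge2$.
\item $\overline H\simeq\SL_2(q)$ with $q\ge4$ a power of $\ell$, $\overline x$ is unipotent, and $r\ge1$.
\item $\ell=2$, $\overline H\simeq\SL_3(2)$, $\overline x$ has order $2$ or $4$, and $r\ge1$.
\item $\ell=2$, $\overline H\simeq\mathbb S_5$, $\overline x$ is a transposition, and $r\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be a factor of $\overline V$ over $\overline x$. By Lemma \ref{lem:deg} it suffices to treat $\af\oplus Y$. For (a) and (b), use $[\af,\af,Y]$, Lemma \ref{lem:mult} and Lemma \ref{lem:small}(a),(b). Here $t_2(r)\ge6$ in case (a), and $t_2(r)\ge3$ in case (b).

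By Lemma \ref{lem:br}(d), the module $[Y,Y,\af]$ has a factor over every product of two non-commuting conjugates of $\overline x$. In case (c) these products have all the traces $2-a^2$, $a\in\F_q^\times$. For odd $q$ we get a unipotent class of $\PSL_2(q)$, from $a=2$, and at least one more class, so Lemma \ref{lem:small}(e) applies. For even $q\ge8$ we get at least seven classes, and Lemma \ref{lem:small}(d) applies. For $q=4$ we get the two unipotent classes of $\PSL_2(5)\simeq\SL_2(4)$.

In case (d) we apply Lemma \ref{lem:small}(e) to $\PSL_2(7)\simeq\SL_3(2)$. If $\overline x$ has order $2$, then $[Y,Y,\af]$ has factors over elements of orders $3$ and $4$. If $\overline x$ has order $4$, it acts with order $4$ on $\af$, so $r\ge2$. Then $[\af,Y]$ has two factors over $\overline x$ by Lemma \ref{lem:mult}.

In case (e), apply Lemma \ref{lem:br}(d) to lifts of $(12),(23),(34),(45)$. It shows that $(\ad Y)^4\af$ has a factor over the $5$-cycles. Its restriction to $\mathbb A_5\simeq\PSL_2(5)$ has factors over both unipotent classes.
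\end{proof}

\section{Unipotent classes in finite groups of Lie type}\label{sec:levi}

From now on $\Gb=G/Z(G)$ is as in the Main Theorem. Here $G=\mathbb G^F$, where $\mathbb G$ is a simply connected simple algebraic group defined over $\F_q$, $q=p^m$; see \cite{MT}. Let $\Phi$ be the root system, $\Delta$ a base, and $\vartheta$ the diagram automorphism given by $F$. We regard $B_2$, and $B_n$ in characteristic $2$, as symplectic types, and $D_3$ as $A_3$. Note that $\SL_3(2)\simeq\PSL_2(7)$ is excluded.

A unipotent class of $\Gb$ is isomorphic as a rack to one of $G$. So let $\Oc$ be a non-trivial unipotent class of $G$. It generates $G$.

\subsection{Reduction to Levi subgroups}
Let $\Uf$ be the standard Sylow $p$-subgroup of $G$. For a $\vartheta$-stable subset $\Pi\subseteq\Delta$, let $P_\Pi$ be the standard parabolic subgroup and $Q_\Pi=O_p(P_\Pi)$. Let $S_\Pi$ be the group of $F$-fixed points of the derived group of the Levi factor. Then $\Uf\le Q_\Pi S_\Pi$.

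A \emph{node} is a $\vartheta$-orbit $I\subseteq\Delta$. We have $S_I\simeq\SL_2(q^{|I|})$, unless $I$ is the middle node of $\SU_n(q)$ with $n$ odd. We call $I$ \emph{visible} if $\Oc\cap\Uf\not\subseteq Q_I$.

\begin{lema}\label{lem:visible}
If no node in $\Pi$ is visible, then $\Oc\cap\Uf\subseteq Q_\Pi$. In particular some node is visible.
\end{lema}
\begin{proof}
If $I$ is not visible, then $\Oc\cap\Uf=\Oc\cap Q_I$ is normalized by $P_I$. So $\Oc\cap\Uf$ generates a normal $p$-subgroup of $P_\Pi$.
\end{proof}

\begin{prop}\label{prop:levi}
The class $\Oc$ collapses exponentially if there is a visible node $I$ that is none of the following:
\begin{enumerate}[label=\rm(\roman*)]
\item a node of $\SL_3(3)$;
\item the long node of $\Sp_4(3)$ or of $\Sp_{2n}(2)$;
\item the middle node of $\SU_n(q)$, where $n$ is odd or $q=2$.
\end{enumerate}
\end{prop}
\begin{proof}
Reduce modulo $p$ and choose $x\in\Oc\cap\Uf$ outside $Q_I$. For $I\subseteq\Pi\subsetneq\Delta$, we use \S\ref{subsec:normal} with $H=Q_\Pi S_\Pi$ and $Q=Q_\Pi$. The element $\overline x\in S_\Pi$ is unipotent and non-trivial.

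If $S_\Pi$ is quasi-simple, then $r(x)\ge1$. Otherwise $S_\Pi$ would act trivially on $\af$, so its $p'$-elements would centralize $Q_\Pi$. This contradicts $C_G(Q_\Pi)\le Q_\Pi Z(G)$ \cite[\S2.6]{GLS}. So if $q^{|I|}\ge4$, Proposition \ref{prop:local}(c) applies with $\Pi=I$.

There remains the case $q=p\in\{2,3\}$ and $I=\{\alpha\}$. Filter the unipotent radical by level, as in \cite{ABS}. For $\Pi=I$ this shows that $\af$ has the composition factors of a rational $\SL_2$-module with weights $\langle\beta,\alpha^\vee\rangle$, $\beta\in\Phi^+-\{\alpha\}$. If $\alpha$ is long, exactly $2\cox^\vee-4$ of these weights are non-zero, where $\cox^\vee$ is the dual Coxeter number, and they equal $\pm1$. So $r(x)=\cox^\vee-2$ in that case.

Let $q=3$. If $\alpha$ is long, then $\cox^\vee\ge4$ except in types $A_2$ and $C_2$, which are (i) and (ii). If $\alpha$ is short, there is an $\alpha$-string of length $3$ or $4$. It contributes a simple factor of dimension $3$, or two of dimension $2$. In all cases $r(x)\ge2$, and Proposition \ref{prop:local}(b) applies.

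Let $q=2$. For ${}^3D_4(2)$ we have $r(x)=4$, and Proposition \ref{prop:local}(a) applies. In all other cases outside (ii) and (iii), $\alpha$ belongs to a proper subdiagram $\Pi$ of type $A_2$ that $\vartheta$ fixes pointwise. Then $S_\Pi\simeq\SL_3(2)$, and Proposition \ref{prop:local}(d) applies.
\end{proof}

\subsection{Transvections in characteristic three}\label{subsec:three}
We use the following result of \cite[\S2]{FK}, which is based on the semisimplification of \cite{EO}. Let $\operatorname{char}\kk=3$ and let $a\in\Gamma$ have order $3$. There is an additive braided monoidal functor $\mathbf S$ from modules for $\Gamma$ to modules for $C_\Gamma(a)\times C_2$ with this property: for $g\in C_\Gamma(a)$, the part of $\mathbf S(M)$ supported in $\{g\}\times C_2$ has dimension equal to the number of Jordan blocks of size $1$ or $2$ of $a$ on $M_g$. In particular $\mathbf S(\toba(V))$ is a connected graded Hopf algebra, and its graded dimensions are at most those of $\toba(V)$.

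Let $G$ be $\Sp_4(3)$ or $\SU_3(3)$, let $\Oc$ be a class of transvections, and let $V$ be obtained by reducing modulo $3$. Central $3$-elements act trivially on $V$, so we may assume that the kernel of the cover has order prime to $3$.

Let $E$ be a hyperbolic plane in the natural module, and let $K\simeq\SL_2(3)$ be the subgroup of $G$ that fixes $E^\perp$ pointwise. Let $\iota$ be the involution of $K$ and $T\subseteq\Oc$ a class of $K$. Put $V_T=\bigoplus_{x\in T}V_x$.

\begin{lema}\label{lem:three}
Assume that $V_T$ is singular. There are a transvection $h\in K$ and a module $P$, for a cover of $C_G(h)$, with the following properties.
\begin{enumerate}
\item If $P$ is exponential, so is $V$.
\item $P$ has a factor over each conjugate of $g=\iota h$ under $N_G(\langle h\rangle)$.
\item If $\dim V_x\le2$ for $x\in\Oc$, then $P$ has a factor over each element of $\Oc\cap C_G(h)$.
\end{enumerate}
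\end{lema}
\begin{proof}
There are $x\ne y$ in $T$, with lifts $\tilde x,\tilde y\in\supp V$ and $\tilde g=\tilde x\tilde y$, such that $1+c$ has a non-zero kernel $R$ on $(V\ot V)_{\tilde g}$. The element $g=xy$ has order $6$, so $g=\iota h$ for a transvection $h$. The $3$-part $a$ of $\tilde g$ has order $3$, and $C_\Gamma(a)$ is the preimage of $C_G(h)$.

If $g$ is a product of two transvections, their directions span $\im(g-1)=E$. So they are not both orthogonal to the direction of $h$, and they do not both commute with $h$. Hence $(V\ot V)_{\tilde g}$ is free over $\kk\langle a\rangle$.

As $V$ is simple, each element of the support acts on its own component by the same scalar $\lambda$. Thus $c^2=\lambda^{-2}\tilde g$ on $(V\ot V)_{\tilde g}$. It follows that $\tilde g$ is a scalar on $R$, and so $a$ acts trivially on $R$. Then $R$ is not projective, and the quotient $\toba^2(V)_{\tilde g}=(V\ot V)_{\tilde g}/R$ is not free.

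Therefore $\mathbf S(\toba^2(V))$ has a non-zero component over $g$. This component is primitive, because $\mathbf S(V)\ot\mathbf S(V)=\mathbf S(V\ot V)$ has no component of that degree. The same holds for the conjugates of $g$ under $N_G(\langle h\rangle)$. Let $P$ be the sum of these components and of $\mathbf S(V)$. Then (a) follows from Lemma \ref{lem:prim}. Part (c) holds because a non-zero space of dimension at most $2$ is not free over $\kk\langle a\rangle$.
\end{proof}

\section{Unipotent classes in Chevalley groups}\label{sec:chev}

\begin{prop}\label{prop:chev}
The Main Theorem holds for Chevalley groups.
\end{prop}
\begin{proof}
By Lemma \ref{lem:visible} and Proposition \ref{prop:levi}, we may assume that $G=\SL_3(3)$, or that $G$ is $\Sp_4(3)$ or $\Sp_{2n}(2)$ and only the long node is visible.

In $\SL_3(3)$ we have $\Uf/Z(\Uf)\simeq\F_3^2$. The transvections meet the cosets $(\pm1,0)$ and $(0,\pm1)$, and the regular class meets the cosets $(\pm1,\pm1)$. Lemma \ref{lem:small}(c) applies to both classes.

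Let $G$ be symplectic, $u\in\Oc$ and $N=u-1$. By Lemma \ref{lem:visible}, $\Oc\cap\Uf$ lies in the unipotent radical of the stabilizer of a Lagrangian. So $N^2=0$, and the form $(w,Nw')$ is symmetric. Moreover $u$ is trivial on every $u$-stable totally isotropic subspace, since such a subspace is part of a $u$-stable isotropic flag of maximal length. Applying this to $\langle w,Nw\rangle$, we see that
\begin{equation}\label{eq:aniso}
Nw\ne0\quad\Longrightarrow\quad(w,Nw)\neq0.
\end{equation}

\emph{Case 1: $G=\Sp_{2n}(2)$, $n\ge3$.} The map $w\mapsto(w,Nw)$ is linear, so $\rk N=1$ by \eqref{eq:aniso}. The transvections of $\Sp_6(2)\simeq W(E_7)/\{\pm1\}$ are the images of the reflections. Hence $\Oc$ contains the reflections of a subgroup $H\simeq W(D_5)=2^4\rtimes\mathbb S_5$. Reduce modulo $2$ and apply Proposition \ref{prop:local}(e).

\emph{Case 2: $G=\Sp_4(3)$ and $\rk N=2$.} Reduce modulo $3$. Let $H=Q\rtimes\SL_2(3)$ be the stabilizer of a non-zero vector. Then $\af$ contains the natural representation of $\SL_2(3)$.

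For $e=Nw_0\neq0$, the element $u$ induces a transvection on $e^\perp/\langle e\rangle$. Its class is determined by the value $(w,Nw)$, for $w\in e^\perp$ outside $\ker N$. The binary form in \eqref{eq:aniso} is anisotropic, so both values $\pm1$ occur as $e$ varies. Thus $\overline V$ has factors $U,W$ over the two classes of elements of order $3$.

By Lemma \ref{lem:prod}, $[U,W]$ has a factor $Y$ over the elements of order $4$, and $\af\oplus U\oplus W\leads\af\oplus Y$. These elements have $r=2$, so $[\af,\af,Y]$ has three factors over them by Lemma \ref{lem:mult}. Restrict to the quaternion subgroup. We get three factors over each of its three non-central classes. Bracketing those over one class with the other six gives nine factors over each of two non-commuting classes. Proposition \ref{prop:valency} applies.

\emph{Case 3: $G=\Sp_4(3)$ and $\rk N=1$.} We use the notation of \S\ref{subsec:three}. If $\dim V_x\ge3$, then $V_T$ has three factors and Lemma \ref{lem:small}(b) applies. So assume that $\dim V_x\le2$.

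Suppose that $V_T$ is non-singular. Let $H=Q\rtimes K$ be the stabilizer of a non-zero vector of $E^\perp$. Restrict $V$ to $H$ and keep the part over the $H$-class containing $T$. Its module of $\widetilde Q$-coinvariants is a quotient of $V_T$, hence non-singular. Lemmas \ref{lem:deg} and \ref{lem:T}(b) apply.

Suppose that $V_T$ is singular. Take $h$, $g$ and $P$ from Lemma \ref{lem:three}, and let $e\in E$ be the direction of $h$. Then $C_G(h)=\{\pm1\}\times H$, where $H=Q\rtimes\SL_2(3)$ is the stabilizer of $e$. Since $G$ is perfect, the preimage of $\{\pm1\}$ in $\Gamma$ is central. So $P$ is a module for a cover of $H$.

Let $x\in\Oc$ have direction $w+e$, with $0\ne w\in E^\perp$. It commutes with $h$, while $gxg^{-1}$ has direction $w-e$. By Lemma \ref{lem:prod}, $P\leads Y$ for a simple module $Y$ over $-xg\in H$. This element acts on $e^\perp/\langle e\rangle$ as the negative of a transvection. So its image in $\SL_2(3)$ has order $6$, and $r(-xg)=2$. Proposition \ref{prop:local}(b) applies to $Y$.
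\end{proof}

The same method gives explicit rates.

\begin{prop}\label{prop:rate}
Let $\Gb$ be a Chevalley group of type $A_n$ with $n\ge2$, $D_n$ or $E_n$, with Coxeter number $\cox$, and let $q\ge4$. For every non-trivial unipotent class $\Oc$, every cocycle $\bq$ and every $k\geq0$,
\[
\dim\toba^k(\Oc,\bq)\ge\bigl(q^{\cox-3}/(5\cox)\bigr)^k.
\]
\end{prop}
\begin{proof}
Reduce modulo $p$, and take $I$ and $x$ as in the proof of Proposition \ref{prop:levi}. Among the layers of $Q_I$ there are $\cox-2$ natural modules $\F_q^2$. Each of them contributes $m$ Frobenius twists to $\af$, so $r=r(x)=m(\cox-2)$.

The numbers $t_j(r)$ add up to $q^{\cox-2}$, and at most $r(p-1)+1\le\cox q$ of them are non-zero. By Lemma \ref{lem:mult}, some $(\ad\af)^j\overline V$ has $n_0\ge q^{\cox-3}/\cox$ factors over a non-trivial class of $\PSL_2(q)$. They have degree $1$ in $\overline V$.

We may assume that $n_0>5$. As in Lemma \ref{lem:small}(d), we obtain $n_{i+1}=\lfloor n_i^2/4\rfloor\ge n_i^2/5$ factors of degree $2^{i+1}$ in $\overline V$. Lemmas \ref{lem:stable} and \ref{lem:deg} give $|\widetilde Q|\dim\toba^{2^i}(V)\ge(n_0/5)^{2^i}$ for all $i$. The claim follows, because the limit of $(\dim\toba^k(V))^{1/k}$ is the infimum.
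\end{proof}

\section{Unipotent classes in Steinberg groups}\label{sec:stein}

\begin{prop}\label{prop:stein}
The Main Theorem holds for Steinberg groups.
\end{prop}

By Lemma \ref{lem:visible} and Proposition \ref{prop:levi}, we may assume that $G=\SU_n(q)$, with $n\ge3$ and $(n,q)\neq(3,2)$, and that only the middle node is visible. Then $u\in\Oc$ acts trivially on $M$ and on $M^\perp/M$, for some maximal totally isotropic subspace $M$. So $(u-1)^3=0$ and $\rk(u-1)^2\le1$. The partition of $u$ is thus $(3^a,2^b,1^c)$ with $a\le1$.

The unipotent classes of $\GU_n(q)$ are determined by their partitions, so the space is an orthogonal sum of Jordan blocks of $u$. If $b\ge2$, then $\Oc$ contains as a subrack a class of type $(2,2)$ in $\SU_4(q)$. The first node is visible for that class, and Proposition \ref{prop:levi} applies. There remain the case $a=1$ and the transvections.

\subsection{Classes with a block of size three}
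\begin{lema}
If $a=1$, then $\Oc$ collapses exponentially.
\end{lema}
\begin{proof}
For $q\ge3$ we may assume that $\Oc$ is a regular class of $\SU_3(q)$. Here $\Uf/Z(\Uf)\simeq\F_{q^2}$, and two elements of $\Uf$ commute exactly when their images are proportional over $\F_q$. The diagonal torus acts on $\F_{q^2}$ through the subgroup $D\le\F_{q^2}^\times$ of index $\gcd(3,q+1)$, which properly contains $\F_q^\times$. Restrict to $\Uf$. For odd $q$, Lemma \ref{lem:small}(c) applies. For even $q$, a given factor is linked with at least $|D|-(q-1)\ge12$ others.

Let $q=2$, so $n\ge4$. Write $u=u_1u_2$, where $u_1$ is the block of size $3$. There is another block, of size $1$ or $2$, and the scalars on it realize every determinant. So $\Oc$ contains $u_1'u_2$ for every $\GU_3(2)$-conjugate $u_1'$ of $u_1$. Restrict to $\SU_3(2)\times\langle u_2\rangle$, and map this group onto $\PSU_3(2)=\F_3^2\rtimes Q_8$. We get a factor over each of the three classes $C_1,C_2,C_3$ of elements of order $4$.

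Take $x,y$ in two of these classes, with different fixed points in $\F_3^2$. Then $xy$ lies in the third class. Its non-trivial powers have a single fixed point, which $x$ moves, so $\nu(x,y)=4$. Bracketing the factor over $C_1$ with the other two gives three factors over each of $C_2$ and $C_3$. Keep one factor over $C_3$ in weight $0$, and bracket the other two with the three over $C_2$. This gives $18$ factors over $C_1$, all linked with the one we kept.
\end{proof}

\subsection{Transvections, $q$ odd}
The transvections form a single class in $\SU_n(q)$ for $n\geq3$, so we may assume that $n=3$.

\begin{lema}
For odd $q$, the transvections of $\SU_3(q)$ collapse exponentially.
\end{lema}
\begin{proof}
The class contains both non-trivial unipotent classes of $\SU_2(q)\simeq\SL_2(q)$. For $q\ge5$, apply Lemma \ref{lem:small}(e).

Let $q=3$, with the notation of \S\ref{subsec:three}. If $V_T$ is non-singular, Lemma \ref{lem:T}(a) applies. Otherwise take $h$, $g$ and $P$ from Lemma \ref{lem:three}. We may assume that $h\in Z(\Uf)$ and $\iota=\operatorname{diag}(-1,1,-1)$. Then $\Uf\le C_G(h)$, and $\iota$ acts on $\Uf/Z(\Uf)\simeq\F_9$ by $-1$.

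A diagonal element of order $8$ inverts $h$ and centralizes $\iota$. So $P$ has factors $P_1$ over $g$ and $P_2$ over $g^{-1}$. They are different, because $g$ and $g^{-1}$ are not conjugate in $C_G(h)$. By Lemma \ref{lem:prod}, $[P_1,P_2]$ has a factor over $g\cdot vg^{-1}v^{-1}$ for each $v\in\Uf-Z(\Uf)$. These elements meet all the non-trivial cosets of $Z(\Uf)$ in $\Uf$. Restrict to $\Uf$ and apply Lemma \ref{lem:small}(c).
\end{proof}

\subsection{Transvections, $q$ even}
It suffices to treat $\SU_3(q)$ for $q\ge4$, and $\SU_4(2)$. Fix an orthonormal basis. For $d\mid q+1$, let $M(d,n)\le\SU_n(q)$ be generated by the permutation matrices and by the diagonal matrices of determinant $1$ whose entries are $d$-th roots of unity. The transpositions are transvections. Since $2^m+1$ is a power of $3$ only for $m=1,3$, the next two lemmas finish the proof of Proposition \ref{prop:stein}.

\begin{lema}
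If $q$ is even and $q+1$ has a prime divisor $\ell\ge5$, then the transvections of $\SU_3(q)$ collapse exponentially.
\end{lema}
\begin{proof}
Reduce modulo $\ell$, and apply Lemma \ref{lem:deg} to $H=M(\ell,3)$ and its diagonal subgroup. Then $\overline H=\mathbb S_3$ and $\af$ is the reflection representation. It suffices to treat $\af\oplus Y$, where $Y$ is simple over the transpositions and its support generates $\overline\Gamma$.

This support consists of three elements $s$ with a common central square $z$. Their products in pairs are the elements $zg^a$, $a\in\{0,\pm1\}$, where $g$ has order $3$, and $\overline\Gamma=\langle g\rangle\rtimes\langle s\rangle$. So $Y$ has a basis $(v_s)$ with $sv_t=\lambda v_{sts^{-1}}$ for some scalar $\lambda$. Put $\mu=\lambda^4$, and let $\omega\in\kk$ have order $3$.

\emph{Step 1: the quadratic relations.} Let $L=\sum_j(\ad\af)^jY$. By \cite[Proposition 8.6]{HS}, $L$ is a Yetter--Drinfeld module over $\toba(\af)\#\kk\overline\Gamma$, and $\toba(\af\oplus Y)=\toba(L)\#\toba(\af)$. Let $a_s$ span the $(-1)$-eigenspace of $s$ in $\af$. Then $L$ has the basis $y_s^i=(\ad a_s)^iv_s$, $0\le i<\ell$. By \eqref{eq:delta} its coaction is
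\[
y_s^i\longmapsto\sum_k\tbinom ik(2a_s)^ks\ot y_s^{i-k}.
\]
Let $L^i$ be the span of the three vectors $y_s^i$, and put $\Lambda=\bigoplus_{i+j=3}L^i\ot L^j$. Let $R$ be the kernel of $1+c_L$ on $\Lambda$. We describe its homogeneous components.

Degree $z$. For fixed $s$, identify $y_s^i\ot y_s^j$ with the monomial $X^iX'^j$. Then $c_L$ is $\lambda$ times the substitution $X\mapsto2X+X'$, $X'\mapsto-X$. This substitution is unipotent and non-trivial. As $\ell\ge5$, it has a single Jordan block on cubic forms. So $R_z=0$ if $\lambda\ne-1$, and $R_z$ is the regular representation of $\langle g\rangle$ if $\lambda=-1$.

Degree $zg^{\pm1}$. For $s\neq t$ the fixed lines of $s$ and $t$ in $\af$ are different. So the action of $\af$ identifies $\Lambda_{zg^{\pm1}}$ with $S^3(\af)\ot(Y\ot Y)_{zg^{\pm1}}$. Since $c_L$ commutes with this action, it becomes $1\ot c_Y$. Here $c_Y$ is $\lambda$ times a cyclic permutation of three basis vectors. Hence $R_{zg^{\pm1}}=0$ unless $\lambda^3=-1$. If $\lambda=-1$, then $R_{zg^{\pm1}}\simeq S^3(\af)$, on which $g$ has the eigenvalues $1,1,\omega,\omega^{-1}$.

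\emph{Step 2: stable elements.} Put $D=L^3\ot L^0\oplus L^2\ot L^1$. Let $P\subseteq\toba^2(L)$ consist of the elements whose coproduct has its component in $L\ot L$ inside $D$. Thus $P\simeq D\cap(1+c_L)\Lambda$.

Give $\af$ weight $-2$ and $Y$ weight $3$, so that $P$ has weight $0$. For $x\in P$, consider $\Delta(x)-x\ot1-1\ot x$ in $\toba(\af\oplus Y)$. Its right factors lie in $L^0\oplus L^1$, or in $\toba^2(L)$ with degree less than $3$ in $\af$. They have positive weight. So $\af\oplus Y\leads\gr P$.

Each $D_{zg^a}$ is twice the regular representation of $\langle g\rangle$. So a character that occurs $k$ times in $R_{zg^a}$ occurs at least $2-k$ times in $P_{zg^a}$. The element $z$ acts on $P$ by $\mu$.

\emph{Step 3: conclusion.} If $\mu^2\ne1$, then $\lambda\neq-1$ and $\dim P_z=6$. Lemma \ref{lem:scalar} applies.

Let $\mu^2=1$. Then $\lambda^3=-1$ only if $\lambda=-1$. By Steps 1 and 2 there are non-zero elements $x_{a,b}\in P_{zg^a}$ with $gx_{a,b}=\omega^bx_{a,b}$, for $a\in\{0,\pm1\}$ and $b=\pm1$. They span a module for $\langle z,g\rangle$, with
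\[
c(x_{a,b}\ot x_{a',b'})=\mu\omega^{ab'}x_{a',b'}\ot x_{a,b}.
\]
Put $w=x_{0,-1}$. It is linked with the four elements $x_{\pm1,\pm1}$. For $u=x_{a,-1}$ with $a=\pm1$, Lemma \ref{lem:br}(a) gives $[u,u,w]\neq0$, because
\[
(1+\mu\omega^{-a})(1-\mu\omega^{-2a})(1-\omega^{-a})\ne0.
\]
Consider the following eight brackets:
\begin{itemize}[leftmargin=*]
\item the four brackets $[u,u',u'',w]$, one for each three-element subset of the $x_{\pm1,\pm1}$;
\item the four brackets $[u,u,u',w]$, with $u=x_{a,-1}$, $u'=x_{-a,\pm1}$ and $a=\pm1$.
\end{itemize}
They are non-zero by Lemma \ref{lem:br}(b), and their multidegrees are distinct. Give $x_{0,1}$ weight $0$, $w$ weight $3$, and the other four elements weight $-1$. Then the eight brackets and $x_{0,1}$ are stable. Each bracket has degree $z^4g^{\pm1}$, so it is linked with $x_{0,1}$. Proposition \ref{prop:valency} applies.
\end{proof}

\begin{lema}
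The transvections of $\SU_3(8)$ and of $\SU_4(2)$ collapse exponentially.
\end{lema}
\begin{proof}
Reduce modulo $3$. Each element of the support of $V$ acts on its own component by the same scalar $\lambda$. Whenever we restrict to a group $M(d,n)$, we keep only the part over the class of a transposition $x$.

\emph{Case 1: $\lambda^2\ne1$.} Take $H=M(3,3)$ and $Q=O_3(H)$. Then $\overline H$ has order $2$ and $r(x)=2$. So $\af$ contains two copies $a_1,a_2$ of the sign representation, and $\overline V$ has a one-dimensional factor $\kk v$ with self-braiding $\lambda$. By Lemma \ref{lem:br}(c), the elements $[a_i,a_j,v]$ span a space of dimension $3$, on which the degree of $v$ acts by $\lambda$. Lemma \ref{lem:scalar} applies.

\emph{Case 2: $\lambda=\pm1$ and $G=\SU_4(2)$.} Take $H=M(3,4)$ and its diagonal subgroup, so that $\overline H=\mathbb S_4$. The support of $\overline V$ is mapped bijectively onto the transpositions, because the conjugates of $x$ above a given transposition form one $Q$-orbit. The squares of its elements are central and act on $\overline V$ by $\lambda^2=1$. Modulo these squares the support satisfies the Coxeter relations of $\mathbb S_4$. So $\af\oplus\overline V$ is a module for $\mathbb S_4$ itself.

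By Lemma \ref{lem:br}(d), $[\overline V,\overline V,\af]$ has a factor over the $3$-cycles. Its restriction to $\mathbb A_4$ has factors $U,W$ over the two classes of $3$-cycles. In characteristic $3$, the only simple module for $\mathbb A_4$ over such a class is the permutation module. So $c^3=1$ on $\bigoplus_{s\ne t}U_s\ot U_t$, and $(1+c)^3=2$ there. Thus $U$ is non-singular, and Lemma \ref{lem:T}(a) applies.

\emph{Case 3: $\lambda=\pm1$ and $G=\SU_3(8)$.} Take $H=M(9,3)$ and $Q=O_3(H)$. Now $r(x)=3$, so we have three sign representations $a_1,a_2,a_3$, and $v$ as in Case 1.

To an element of degree $j$ in the $a_i$ and $k$ in $v$ we assign the \emph{type} $(j,k)\bmod2$. The braiding between the types $(j,k)$ and $(j',k')$ is $\lambda^{kk'}(-1)^{kj'}$ times the flip. So elements of the same type are not linked, while $c^2=-1$ between different non-zero types. Exactly one of the three non-zero types has self-braiding $-1$. We call it odd, and we call the other two even. Let $u,u'$ be generators of the same even type, and let $w$ be a generator of another non-zero type. Then $[u,w]$, $[u,u,w]$ and $[u,u',w]$ are non-zero by Lemma \ref{lem:br}(a),(b).

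Give $a_1,a_2,a_3,v$ the weights $-1,-1,-2,4$. By Lemma \ref{lem:br}(c), the monomials
\[
a_1^2a_2^2,\quad a_3^2\qquad\text{and}\qquad a_1^2a_3,\quad a_1a_2a_3,\quad a_2^2a_3,
\]
applied to $v$, give two stable elements of type $(0,1)$ and three of type $(1,1)$. We take these as new generators.

If the three are odd, call them $w_1,w_2,w_3$, and call the other two $u_1,u_2$. Give $u_1,u_2,w_i$ the weights $-1,-2,2$. The stable elements $[u_2,w_i]$ are then even, and the stable elements $[u_1,u_1,w_i]$ are odd.

In either case we arrive at three generators $u_1,u_2,u_3$ of one even type, and two generators $w_1,w_2$ of another non-zero type. Give $u_3$ weight $0$, give $u_1,u_2$ weight $-1$, and give $w_1,w_2$ weight $2$. The six stable elements $[u_i,u_j,w_k]$, $1\le i\le j\le2$, are linked with $u_3$ and not with each other. The second part of Proposition \ref{prop:valency} applies.
\end{proof}

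\begin{thebibliography}{AAHLRV}

\bibitem[A]{A} N. Andruskiewitsch, \emph{On pointed Hopf algebras over nilpotent groups}, arXiv:2104.04789.

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras of diagonal type}, arXiv:1803.08804.

\bibitem[AAHLRV]{FK} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher, L. Vendramin, \emph{Higher Fomin--Kirillov algebras are infinite-dimensional}, arXiv:2610.10144.

\bibitem[AC]{AC} N. Andruskiewitsch, G. Carnovale, \emph{Hopf algebras over Chevalley groups}, arXiv:2603.12428.

\bibitem[ACG1]{ACG-I} N. Andruskiewitsch, G. Carnovale, G. A. Garc\'ia, \emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type I}, arXiv:1312.6238.

\bibitem[ACG2]{ACG-II} \bysame, \emph{II. Unipotent classes in symplectic groups}, Commun. Contemp. Math. \textbf{18} (2016).

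\bibitem[ACG3]{ACG-III} \bysame, \emph{III. Semisimple classes in $\PSL_n(q)$}, arXiv:1506.06794.

\bibitem[ACG4]{ACG-IV} \bysame, \emph{IV. Unipotent classes in Chevalley and Steinberg groups}, arXiv:1612.07964.

\bibitem[ACG5]{ACG-V} \bysame, \emph{V. Mixed classes in Chevalley and Steinberg groups}, arXiv:1812.11566.

\bibitem[AFGV]{AFGV} N. Andruskiewitsch, F. Fantino, M. Gra\~na, L. Vendramin, \emph{Finite-dimensional pointed Hopf algebras with alternating groups are trivial}, Ann. Mat. Pura Appl. \textbf{190} (2011), 225--245.

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger, L. Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, arXiv:2411.02304.

\bibitem[ABS]{ABS} H. Azad, M. Barry, G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[DKKT]{DKKT} G. Duchamp, A. Klyachko, D. Krob, J.-Y. Thibon, \emph{Noncommutative symmetric functions III}, Discrete Math. Theor. Comput. Sci. \textbf{1} (1997), 159--216.

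\bibitem[EO]{EO} P. Etingof, V. Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[HMV]{HMV} I. Heckenberger, E. Meir, L. Vendramin, \emph{Finite-dimensional Nichols algebras of simple Yetter--Drinfeld modules (over groups) of prime dimension}, arXiv:2306.02989.

\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. \textbf{244} (2013), 354--394.

\bibitem[MT]{MT} G. Malle, D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Univ. Press, 2011.

\bibitem[SZ]{SZ} D. R. Stephenson, J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

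\end{thebibliography}

\end{document}
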